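\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Contracting Rectangles for Return Maps and a Counterexample to the
Du--Hsu Conjecture on the Diffusive Leslie--Gower Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behavior of the diffusive Leslie--Gower predator-prey system
with constant coefficients and no-flux boundary conditions. Du and Hsu proved in 2004
that the positive constant equilibrium attracts all positive solutions when the
self-limitation of the prey is not too weak, and conjectured that no restriction is
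needed. We disprove this conjecture in every dimension $N\ge2$ and for every pair of
diffusion rates, including equal ones. Coupled upper and lower estimates give a
rectangle that is strictly contracted by a return map of the two-patch system.
Schauder's fixed point theorem then yields a time periodic solution on a star-shaped
domain with analytic boundary. Moreover, all solutions starting in a nonempty open set
oscillate forever, although the equilibrium is linearly stable and is the only positive
steady state.
\end{abstract}

\section{Introduction}
\noindent

A basic question in spatial population dynamics is whether an equilibrium that is
globally stable for a well mixed community remains so when the individuals diffuse in a
homogeneous closed habitat. For Lotka--Volterra predator-prey kinetics with
self-limitation the answer is yes, because Volterra's Lyapunov function is a sum of
convex functions of the separate densities. For the classical model of Leslie and Gower
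\cite{lg}, in which the carrying capacity of the predator is proportional to the prey
density, the question is harder. With diffusion this model reads
\begin{equation}\label{LG}
\begin{cases}
u_t=d_1\Delta u+u(\lambda-\alpha u-\beta v), & x\in\Omega,\ t>0,\\
v_t=d_2\Delta v+\mu v\left(1-\dfrac vu\right), & x\in\Omega,\ t>0,\\
\partial_n u=\partial_n v=0, & x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^N$ is a bounded smooth domain, $u$ and $v$ are the
densities of the prey and the predator, and $d_1,d_2,\lambda,\alpha,\beta,\mu$ are
positive constants. A constant factor in front of $v/u$ can be removed by rescaling $v$.
The positive constant equilibrium is
\[
u^*=v^*=\frac{\lambda}{\alpha+\beta}.
\]

Without diffusion, $(u^*,v^*)$ is globally stable for all values of the parameters, see
Hsu and Huang \cite{hh} and Korobeinikov \cite{ko}. The Lyapunov function in \cite{ko} is
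\[
\ln u+\frac{u^*}{u}+\frac{\beta u^*}{\mu}\Big(\ln v+\frac{v^*}{v}\Big).
\]
It is not convex at large densities, so its integral need not decrease along solutions
of \eqref{LG}. Using other Lyapunov functions, Du and Hsu \cite[Section 2]{dh} proved
that $(u^*,v^*)$ attracts every positive solution of \eqref{LG} if $\alpha/\beta>s_0$,
where $s_0\in(1/5,1/4)$ is an explicit number. They also proposed the following.

\medskip
\noindent\textbf{Conjecture} (Du and Hsu \cite{dh}). \emph{The equilibrium $(u^*,v^*)$
attracts every positive solution of \eqref{LG} for all positive $\alpha$ and $\beta$.}
\medskip

Several methods have since been applied to \eqref{LG} and to its Holling--Tanner
variant. Peng and Wang \cite{pw} used Lyapunov functionals, and Chen and Shi \cite{cs}
iterated upper and lower solutions. Qi and Zhu \cite{qz} used a change of unknowns,
which Zhou and Wei \cite{zw} combined with a Lyapunov functional to obtain a further
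partial answer to the conjecture. All these results give global stability under
restrictions on the parameters. To our knowledge, no positive solution of \eqref{LG}
that fails to converge has been found. A local bifurcation from $(u^*,v^*)$ cannot
produce one, since this equilibrium is always linearly stable.

In this paper we show that the conjecture is false. Let $N\ge2$ and $d_1,d_2,\lambda>0$
be arbitrary. For every sufficiently small ratio $\alpha/\beta$ we find $\mu>0$ and a
star-shaped domain with analytic boundary on which \eqref{LG} has a nonstationary
periodic solution, together with an open set of initial values whose solutions do not
converge. The precise statement is Theorem \ref{main}.

The form of our argument partly follows the method of Lin and Ruan \cite{lr} for traveling waves of
systems without a comparison principle. They verify the bounds for each component
against all admissible values of the other components, and apply Schauder's theorem on
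the resulting convex set. They then identify limits by strictly contracting rectangles,
a notion for which we also refer to Smith \cite{smith}. In \cite{lr} the rectangles are
contracted by the kinetics and shrink to an equilibrium. Here we ask that a rectangle
be contracted by a return map, and we place it far from the equilibrium. It then
prevents convergence, and Schauder's theorem gives a periodic solution. Because the
contraction is strict, it survives the passage from two patches to a dumbbell domain.
The use of such domains is classical, see Matano and Mimura \cite{mm}, Hale and Vegas
\cite{hv} and Morita \cite{mo}. That two globally stable cells can oscillate when
coupled by diffusion was discovered by Smale \cite{smale}, for specially designed
kinetics in which the coupling destabilizes the equilibrium.

The mechanism in \eqref{LG} is different. Suppose that the prey is abundant in the first
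patch. Its emigrants sustain an excess of predators in the second patch. When the first
population collapses, at some exponential rate, these predators starve and the prey of
the second patch recovers. The key fact, Lemma \ref{bounce}, is that the rate of recovery
is strictly larger than the rate of collapse. Hence migrants from the second patch reach
the first one before its predators starve, and the two patches have exchanged roles.

Section 2 contains notation and some standard facts. The inequality between the two
rates is proved in Section 3, and the contracting rectangle is constructed in Section 4.
In Section 5 we return to \eqref{LG}, disprove the conjecture, and show that there are no
nonconstant positive steady states. Section 6 discusses what remains open.

\section{Preliminaries}
\noindent

Throughout the paper $i\in\{1,2\}$, $j=3-i$ and $\theta=d_2/d_1$. The two-patch system
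corresponding to \eqref{LG}, with migration rate $d>0$, is
\begin{equation}\label{patch}
\begin{cases}
u_i'=d(u_j-u_i)+u_i(\lambda-\alpha u_i-\beta v_i),\\
v_i'=\theta d(v_j-v_i)+\mu v_i(1-v_i/u_i).
\end{cases}
\end{equation}
Its phase space is $(0,\infty)^4$. If $X$ is a state of a two-patch system, then
$\overline X$ denotes the state obtained by exchanging the patches.

\begin{definition}\label{def}{\rm
Let $\Phi_t$ be the flow of a two-patch system. A compact convex subset $B$ of the phase
space with nonempty interior is \emph{strictly contracting} if there is a continuous
function $T:B\to[1,\infty)$ such that, for every $X\in B$, the solution $\Phi_t(X)$
exists on $[0,T(X)]$ and
\[
\overline{\Phi_{T(X)}(X)}\in\operatorname{int}B.
\]}
\end{definition}

We shall often use the following elementary principle. Suppose that several quantities
lie between given bounds, and that whenever one of them reaches a bound, its derivative
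points strictly inward for all admissible values of the others. Then all the bounds
persist.

\begin{lemma}\label{apriori}
Let $0<m<M$ and $T^*>0$, and put
\[
M'=\max\{M,\lambda/\alpha\},\qquad m'=me^{-(\alpha+\beta)M'T^*}.
\]
Every solution of \eqref{patch}, or of \eqref{LG} with continuous initial values, whose
components initially lie in $[m,M]$ is global, and its components lie in $[m',M']$ for
$0\le t\le T^*$.
\end{lemma}

\begin{proof}
The comparison principle, applied to one species at a time, gives successively
$u\le M'$, $v\le M'$, $u\ge me^{-(\alpha+\beta)M't}$ and $v\ge m'$ for $t\le T^*$. Since
$T^*$ is arbitrary, the solution is global.
\end{proof}

\begin{lemma}\label{standard}
Let $N\ge2$ and $q=2N/(N-1)$.
\begin{enumerate}
\item[(i)] If $D\subset\mathbb R^N$ is a bounded convex domain and $f_D$ is the mean of
$f\in H^1(D)$, then $\|f-f_D\|_{L^q}\le K\|\nabla f\|_{L^2}$. Here $K$ depends only on
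$N$, an upper bound for the diameter of $D$, and a lower bound for its volume.
\item[(ii)] If $D$ is a bounded smooth domain and $\|f\|_{L^q}\le K\|f\|_{H^1}$ for all
$f\in H^1(D)$, then the Neumann heat semigroup at time one satisfies
$\|e^{\Delta}f\|_{L^\infty}\le K'\|f\|_{L^2}$, where $K'$ depends only on $N$ and $K$.
\end{enumerate}
\end{lemma}

Part (i) follows from Gilbarg and Trudinger \cite[Lemmas 7.12 and 7.16]{gt}, and part
(ii) is in Davies \cite[Section 2.4]{da}.

\section{Asymptotic Behavior of a Forced Kinetic System}
\noindent

The recovery of the prey in one patch will be governed by
\begin{equation}\label{forced}
u'=yu+e^{-t},\qquad y'=\frac1u.
\end{equation}
Here $y$ is the per capita growth rate of the prey, which increases as the predators
starve. The term $e^{-t}$ is the inflow from a population that collapses at rate one.

\begin{lemma}\label{bounce}
Let $\gamma>0$ and let $(u,y)$ solve \eqref{forced} on $\mathbb R$ with $u>0$. Assume
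that $y(t)\to-1-\gamma$ and that $e^tu(t)$ is bounded as $t\to-\infty$. Then
$u(t)\to\infty$ and $y(t)\to h$ as $t\to\infty$, where
\[
1<h<\sqrt{1+2\gamma}.
\]
\end{lemma}

\begin{proof}
The function $z=e^tu$ satisfies $z'=(1+y)z+1$. Since it is bounded near $-\infty$,
\[
z(t)=\int_{-\infty}^t\exp\Big(\int_r^t(1+y)\Big)dr\to\frac1\gamma,\qquad t\to-\infty.
\]
Put $w=1/u$, $p=1/z=e^{-t}w$ and $\rho=z'/z=1+y+p$. Then $(w,p,\rho)\to(0,\gamma,0)$ as
$t\to-\infty$, and
\begin{equation}\label{wpr}
w'=(1-\rho)w,\qquad p'=-p\rho,\qquad \rho'=w-p\rho.
\end{equation}
From $\rho'+p\rho>0$, $p>0$ and $\rho(-\infty)=0$ we obtain $\rho>0$ on $\mathbb R$.

Let $D=\rho-\rho'$, so that $D(-\infty)=0$. Differentiating the last equation of
\eqref{wpr} and substituting $w=\rho'+p\rho$, we find
\begin{equation}\label{second}
\rho''=(1-\rho)\rho'+pD.
\end{equation}
Hence $D'+(p+\rho)D=\rho^2>0$, and therefore $D>0$ on $\mathbb R$. Now define
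\[
K=\rho'+\tfrac12\rho^2-\rho.
\]
Then $K(-\infty)=0$, and \eqref{wpr}--\eqref{second} give
\begin{equation}\label{mono}
K'=pD>0,\qquad (K+p\rho+p)'=-p\rho^2<0.
\end{equation}

It remains to compute the limits as $t\to\infty$. We have
\begin{equation}\label{energy}
\big(\tfrac12y^2+w\big)'=-pw<0.
\end{equation}
So the increasing function $y$ has a finite limit $h$, and $w$ has a finite limit as
well. The latter is zero because $w=y'$. It follows that $u\to\infty$, $p\to0$,
$\rho\to1+h$, $\rho'\to0$ and $K\to(h^2-1)/2$. By \eqref{mono},
\[
0<\frac{h^2-1}{2}<\gamma.
\]
Finally $\rho>0$ implies $h\ge-1$, and hence $h>1$.
\end{proof}

\begin{remark}\label{gap}{\rm
If $\gamma\in[2,4]$, then $1+h\in(2,4)$. In the next section $\gamma$ and $1+h$ are the
differences between the growth rates of the two patches before and after a recovery.
This inclusion is the source of the strict contraction.}
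\end{remark}

\section{A Contracting Rectangle for the Two-Patch System}
\noindent

For small $g>0$, set
\begin{equation}\label{da}
d=g^2,\qquad a=e^{-1/(2g)}.
\end{equation}
For large $b>0$, choose in \eqref{patch}
\begin{equation}\label{par}
\lambda=b+d,\qquad \alpha=a,\qquad \beta=gb,\qquad \mu=g/b,
\end{equation}
and replace $v_i$ by $y_i=b(1-gv_i)$. Then \eqref{patch} becomes
\begin{equation}\label{finiteb}
\begin{cases}
u_i'=u_i(y_i-au_i)+du_j,\\
y_i'=(1-y_i/b)^2/u_i-g(1-y_i/b)+\theta d(y_j-y_i).
\end{cases}
\end{equation}
We first study the limit of this system as $b\to\infty$, namely
\begin{equation}\label{lim}
\begin{cases}
u_i'=u_i(y_i-au_i)+du_j,\\
y_i'=1/u_i-g+\theta d(y_j-y_i),
\end{cases}
\end{equation}
with $u_i>0$ and $y_i\in\mathbb R$. The ratios $z_i=u_i/(du_j)$ satisfy
\begin{equation}\label{z}
z_i'=1-c_iz_i-d^2z_i^2,\qquad c_i:=y_j-y_i-a(u_j-u_i),
\end{equation}
and the first equation of \eqref{lim} can be written as
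\begin{equation}\label{recip}
\Big(\frac1{u_i}\Big)'=a-\frac{y_i+d^2z_j}{u_i}.
\end{equation}
Define
\begin{equation}\label{B}
B_g=\Big\{g^2\le au_1\le1,\quad \tfrac15\le z_2\le2,\quad |y_1|\le g,\quad
2\le y_1-y_2\le4\Big\}.
\end{equation}
This set is a rectangle in the coordinates $(u_1,z_2,y_1,y_1-y_2)$ and a compact convex
polytope in the coordinates $(u_1,u_2,y_1,y_2)$.

\begin{theorem}\label{rect}
Let $\theta>0$. If $g>0$ is sufficiently small, then $B_g$ is strictly contracting for
\eqref{lim}.
\end{theorem}

\begin{proof}
We claim that for small $g$, every solution starting in $B_g$ has the following
property.
\begin{description}
\item[(P)] There is $T>3/(2g)$ such that the solution exists on $[0,T]$, $y_2>0$ on
$[3/(2g),T)$, $y_2(T)=0$, $y_2'(T)<0$, and
\[
g^2<au_2(T)<1,\qquad \tfrac15<z_1(T)<2,\qquad 2<y_2(T)-y_1(T)<4.
\]
\end{description}
Such a $T$ is the first zero of $y_2$ after $3/(2g)$, and this zero is transversal. So
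$T$ depends continuously on the initial value, and (P) implies the theorem.

Take any sequence $g\to0$ and any sequence of initial values in $B_g$. It suffices to
show that (P) holds eventually along a subsequence. We omit the index of the sequence,
and all limits and symbols $o(\cdot)$, $O(\cdot)$ refer to it. We may assume that
\[
y_1(0)-y_2(0)\to\gamma\in[2,4].
\]
In each step below, the bounds confine the solution to a compact subset of the phase
space, so it can be continued.

\medskip
\emph{Step 1. Collapse in the first patch.} Put $J=du_1$, so that $u_2=z_2J$ and
$J(0)\to\infty$. Let $[0,t_1]$ be the largest interval in $[0,2/g]$ on which
\begin{equation}\label{boot1}
J\ge100,\qquad |y_i(t)-y_i(0)+gt|\le\tfrac14,\quad i=1,2.
\end{equation}
On this interval $y_1\le\frac14+g$ and $\frac32\le y_1-y_2\le\frac92$. The bounds
\begin{equation}\label{box1}
au_1\le1,\qquad \tfrac15\le z_2\le2
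\end{equation}
persist there. Indeed, while they hold we have $\frac12\le c_2\le\frac92$. Thus
\eqref{z} gives $z_2'<0$ at $z_2=2$ and $z_2'>0$ at $z_2=\frac15$. Also
$u_1'/u_1=y_1-1+d^2z_2<0$ at $au_1=1$.

Since $1/u_1=d/J\le g^2$, we have $y_1'=-g+O(g^2)$, and so $y_1=-gt+O(g)$. Solving
\eqref{recip}, we obtain
\[
\frac1{au_1(t)}=e^{gt^2/2+O(1)}\Big(\frac1{au_1(0)}+\int_0^te^{-gr^2/2}dr\Big).
\]
The last factor lies between $1$ and $g^{-2}+2/g$. By \eqref{da},
\begin{equation}\label{lnJ}
\ln J(t)=\frac{1-g^2t^2}{2g}+O(|\ln g|),\qquad 0\le t\le t_1.
\end{equation}
For $t\le1/(2g)$ this gives $J\ge e^{1/(4g)}$. For $t\ge1/(2g)$ we have
$J'/J\le y_1+2d^2\le-\frac13$. Consequently
\[
\int_0^t\frac{dr}{u_2}\le5\int_0^t\frac{dr}{J}\le\frac{15}{J(t)}+o(1),
\]
and therefore, uniformly on $[0,t_1]$,
\begin{equation}\label{y2}
|y_2(t)-y_2(0)+gt|\le\frac{15}{J(t)}+o(1)<\frac14.
\end{equation}
Thus the inequalities for $y_1,y_2$ in \eqref{boot1} are strict, while \eqref{lnJ}
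excludes $t_1=2/g$. Hence $J(t_1)=100$. By \eqref{lnJ}, $gt_1\to1$, so that
$y_1(t_1)\to-1$.

\medskip
\emph{Step 2. Recovery in the second patch.} Put $t_0=t_1+\ln100$ and $\tau=t-t_0$. Along
a subsequence, $(u_2,y_2)(t_1)$ converges to a point of $[20,200]\times\mathbb R$. In the
variables $(J,y_1,u_2,y_2)$, system \eqref{lim} reads
\begin{align*}
J'&=J\big(y_1-\tfrac ad J\big)+d^2u_2, & y_1'&=d/J-g+\theta d(y_2-y_1),\\
u_2'&=u_2(y_2-au_2)+J, & y_2'&=1/u_2-g+\theta d(y_1-y_2).
\end{align*}
Here $g$, $d$, $a$ and $a/d$ tend to zero. By continuous dependence,
\[
(J,y_1,u_2,y_2)(t_0+\tau)\to(e^{-\tau},-1,u(\tau),y(\tau))
\]
locally uniformly on the maximal interval of existence of a solution $(u,y)$ of
\eqref{forced}. This solution is global forward in time by \eqref{energy}. For
$\tau\le-\ln100$, the estimates \eqref{box1} and \eqref{y2} pass to the limit and give
\[
\tfrac15\le e^\tau u(\tau)\le2,\qquad |y(\tau)+1+\gamma|\le15e^\tau.
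\]
So it is also global backward in time, and Lemma \ref{bounce} applies. We obtain
$u(\tau)\to\infty$ and $y(\tau)\to h\in(1,3)$ as $\tau\to\infty$.

Fix $\eta\in(0,1/24)$ such that $1+6\eta<h<3-6\eta$. Then fix $A>0$ such that
$u(A)>2/\eta$ and $|y(A)-h|<\eta$. At the time $t_2=t_0+A$ we have $du_1\to e^{-A}$,
$u_2\to u(A)$, and eventually
\begin{equation}\label{t2}
u_2>2/\eta,\qquad |y_1+1|<\eta,\qquad |y_2-h|<\eta.
\end{equation}

\medskip
\emph{Step 3. Reversal of the migration.} Let $[t_2,t_3]$ be the largest interval in
$[t_2,t_2+g^{-1/2}]$ on which
\begin{equation}\label{boot3}
|y_1+1|\le2\eta,\qquad |y_2-h|\le2\eta.
\end{equation}
On this interval $(u_1+u_2)'\le4(u_1+u_2)$, whence
\[
a(u_1+u_2)=O\big(ag^{-2}e^{4g^{-1/2}}\big)=o(1).
\]
Put $k_1=1+3\eta$ and $k_2=h-3\eta$, so that $1<k_1<k_2$ and $k_1+k_2<4$. For all
$y_1,y_2$ allowed by \eqref{boot3},
\[
u_1'\ge-k_1u_1+du_2,\qquad u_2'\ge k_2u_2.
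\]
With $r=t-t_2$, define
\[
\underline u_1=\frac{e^{-A}}{2d}e^{-k_1r}+de^{k_2r},\qquad
\underline u_2=\frac2\eta e^{k_2r}.
\]
These functions satisfy $\underline u_1'\le-k_1\underline u_1+d\underline u_2$ and
$\underline u_2'=k_2\underline u_2$, and they lie below $u_1,u_2$ at $r=0$. Hence
$u_i\ge\underline u_i$ on $[t_2,t_3]$. Moreover,
\begin{equation}\label{ints}
\int_0^\infty\frac{dr}{\underline u_2}<\frac\eta2,\qquad
\int_0^\infty\frac{dr}{\underline u_1}\to0.
\end{equation}
The second assertion follows by dominated convergence. Indeed, $1/\underline u_1\to0$
for each $r$, and the inequality of arithmetic and geometric means gives
$\underline u_1\ge e^{-A/2}e^{(k_2-k_1)r/2}$.

The other terms in the equations for $y_i$ contribute $O(g^{1/2})$ over $[t_2,t_3]$. By
\eqref{t2} and \eqref{ints}, the inequalities \eqref{boot3} are therefore strict, and
$t_3=t_2+g^{-1/2}$.

Next, $2\le c_1\le4$ on $[t_2,t_3]$, and $z_1(t_2)$ is of exact order $d^{-2}$. By
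\eqref{z}, $z_1'\le1-2z_1$, and $z_1'>0$ at $z_1=\frac29$. Altogether,
\begin{equation}\label{t3}
\tfrac29\le z_1(t_3)\le1,\qquad u_2(t_3)\ge e^{g^{-1/2}},\qquad au_2(t_3)\to0,\qquad
gt_3\to1.
\end{equation}

\medskip
\emph{Step 4. Outbreak in the second patch.} Let $[t_3,T]$ be the largest interval in
$[t_3,5/g]$ on which
\[
y_2\ge0,\qquad u_1\ge g^{-2},\qquad u_2\ge g^{-2}.
\]
On this interval $|(y_2-y_1)'|\le g^2(1+2\theta|y_2-y_1|)$, so $y_2-y_1$ changes by
$O(g)$. Hence
\begin{equation}\label{y4}
|y_2-y_1-(1+h)|\le5\eta,\qquad y_2'=-g+O(g^2).
\end{equation}
In particular $2<y_2-y_1<4$ and $y_2\le h+2\eta$. The bounds
\begin{equation}\label{box4}
au_2\le h+3\eta,\qquad \tfrac29\le z_1\le\tfrac32
\end{equation}
hold at $t_3$ and persist. Indeed, while they hold we have $\frac23<1-8\eta\le c_1\le4$,
so $z_1'$ points inward at both ends. Also $u_2'/u_2\le-\eta+2d^2<0$ at
$au_2=h+3\eta$.

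From \eqref{recip}, \eqref{t3} and $y_2\ge0$ we obtain
\begin{equation}\label{u4}
\frac1{u_2(t)}\le\exp\Big(-g^{-1/2}-\int_{t_3}^ty_2\Big)+\frac{5a}g.
\end{equation}
Thus $u_2$ and $u_1=dz_1u_2$ remain strictly larger than $g^{-2}$. Since
$1+4\eta\le y_2(t_3)\le3-4\eta$, it follows from \eqref{y4} that the interval ends with
$y_2(T)=0$ and $y_2'(T)<0$, and that
\[
gT=1+y_2(t_3)+o(1)\in(2,4),\qquad
\int_{t_3}^Ty_2=\frac{y_2(t_3)^2+o(1)}{2g}\ge\frac1{2g}.
\]
By \eqref{u4}, $1/u_2(T)\le a(1+5/g)$, which gives $au_2(T)>g^2$.

Finally, on $[T-1/(4g),T]\subset[t_3,T]$ we have $y_2+d^2z_1\le\frac12$. By
\eqref{recip}, the function $\zeta=1/(au_2)$ satisfies $\zeta'\ge1-\zeta/2$ there.
Therefore $\zeta(T)\ge2(1-e^{-1/(8g)})>1$, that is, $au_2(T)<1$. Together with
\eqref{y4}, \eqref{box4} and $t_3<3/(2g)$, this proves (P).
\end{proof}

Strictness allows us to return to the Leslie--Gower kinetics.

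\begin{theorem}\label{rect2}
Let $g$ be as in Theorem \ref{rect}. There is $b_0>0$ such that, for all $b>b_0$, system
\eqref{patch} with the parameters \eqref{da}--\eqref{par} has a strictly contracting set
$B\subset(0,\infty)^4$ on which $u_2\le2g^2u_1$.
\end{theorem}

\begin{proof}
Let $T$ be the function given by Theorem \ref{rect}. The orbit segments of \eqref{lim}
that start at $X\in B_g$ and have duration $T(X)$ form a compact set. Their end points,
with the patches exchanged, form a compact subset of $\operatorname{int}B_g$. The vector
field of \eqref{finiteb} converges to that of \eqref{lim} in $C^1_{\rm loc}$ as
$b\to\infty$. Hence, for large $b$, the set $B_g$ is strictly contracting for
\eqref{finiteb} with the same function $T$. Let $B$ be its image under the affine change
of variables $v_i=(1-y_i/b)/g$. Since $y_i\le g<b$ on $B_g$, we have
$B\subset(0,\infty)^4$. The last assertion is the inequality $z_2\le2$.
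\end{proof}

\section{Periodic Solutions of the Leslie--Gower System \eqref{LG}}
\noindent

Let $N\ge2$. For $x=(x_1,x')\in\mathbb R\times\mathbb R^{N-1}$, write
$\bar x=(-x_1,x')$. If $\Omega$ is symmetric under this reflection, its two halves are
denoted by
\[
\Omega^1=\Omega\cap\{x_1>0\},\qquad \Omega^2=\Omega\cap\{x_1<0\}.
\]

\subsection{Approximation by the Two-Patch System}
\noindent

For $0<\varepsilon<1$, define
\[
\Omega_\varepsilon=\big\{x:\ |x'|^2<(x_1^2+\varepsilon^2)(1-x_1^2)\big\}.
\]
This is the image of the unit ball under the analytic diffeomorphism
$x\mapsto(x_1,\sqrt{x_1^2+\varepsilon^2}\,x')$ of $\mathbb R^N$. It is star-shaped with
respect to the origin, because for $r>0$ the point $rx$ belongs to it exactly when
$|x'|^2<(x_1^2+\varepsilon^2/r^2)(1-r^2x_1^2)$, and this inequality is preserved when $r$
decreases.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of
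$L^2(\Omega_\varepsilon,dx/|\Omega_\varepsilon|)$, and put
$\sigma=\operatorname{sign}x_1$. Let $0<\nu_\varepsilon\le\nu'_\varepsilon$ be the first
two positive Neumann eigenvalues of $-\Delta$ on $\Omega_\varepsilon$. Let
$\varphi_\varepsilon$ be an eigenfunction for $\nu_\varepsilon$ with
$\|\varphi_\varepsilon\|=1$ and $\langle\varphi_\varepsilon,\sigma\rangle\ge0$.

\begin{lemma}\label{spec}
There are $c,C>0$, independent of $\varepsilon$, such that $\nu'_\varepsilon\ge c$ and
$\|e^\Delta f\|_{L^\infty}\le C\|f\|$. Moreover, $\nu_\varepsilon\to0$ and
$\|\varphi_\varepsilon-\sigma\|\to0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The function $(x_1+\varepsilon)\sqrt{1-x_1^2}$ is concave on $[0,1]$, so the set
\[
D_\varepsilon=\Big\{0<x_1<1,\ |x'|<(x_1+\varepsilon)\sqrt{1-x_1^2}\Big\}
\]
is convex. It contains $D_0$ and has diameter at most $5$. It is mapped onto
$\Omega_\varepsilon^1$ by $x\mapsto(x_1,k(x_1)x')$, where
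\[
k=\frac{\sqrt{x_1^2+\varepsilon^2}}{x_1+\varepsilon}\in[2^{-1/2},1],\qquad
|k'|\le\frac1{x_1+\varepsilon}.
\]
This map and its inverse have derivatives bounded independently of $\varepsilon$. Hence
the inequality of Lemma \ref{standard}(i) holds on both halves of $\Omega_\varepsilon$
with a uniform constant. Adding over the halves and applying Lemma \ref{standard}(ii),
we obtain the bound for $e^\Delta$. We also obtain
\begin{equation}\label{poinc}
c\,\big\|f-\langle f,1\rangle-\langle f,\sigma\rangle\sigma\big\|^2\le\|\nabla f\|^2,
\qquad f\in H^1(\Omega_\varepsilon).
\end{equation}
By the min-max principle, $\nu'_\varepsilon\ge c$.

Let $\chi(r)$ equal $0$ for $r\le\varepsilon$, $2\ln(r/\varepsilon)/|\ln\varepsilon|$ for
$\varepsilon\le r\le\sqrt\varepsilon$, and $1$ for $r\ge\sqrt\varepsilon$. Since
$\Omega_\varepsilon\cap\{x_1=0\}\subset\{|x|<\varepsilon\}$, the function
$\psi=\sigma\chi(|x|)$ belongs to $H^1(\Omega_\varepsilon)$. It has mean zero,
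$\|\psi\|\to1$, and $\|\nabla\psi\|^2=O(1/|\ln\varepsilon|)$ because $N\ge2$. Thus
$\nu_\varepsilon\to0$. Taking $f=\varphi_\varepsilon$ in \eqref{poinc} now gives
$\|\varphi_\varepsilon-\sigma\|\to0$.
\end{proof}

Fix all the parameters of \eqref{patch}, and consider on $\Omega_\varepsilon$ the Neumann
problem for
\begin{equation}\label{eps}
\begin{cases}
u_t=\dfrac{2d}{\nu_\varepsilon}\Delta u+u(\lambda-\alpha u-\beta v),\\[3mm]
v_t=\dfrac{2\theta d}{\nu_\varepsilon}\Delta v+\mu v\left(1-\dfrac vu\right).
\end{cases}
\end{equation}
Let $E_\varepsilon$ be the space of continuous $\mathbb R^2$-valued functions on the
closure of $\Omega_\varepsilon$, with the supremum norm. For
$w=(u,v)\in E_\varepsilon$, let $\pi w\in\mathbb R^4$ consist of the means of $u$ and $v$
over $\Omega_\varepsilon^1$ and $\Omega_\varepsilon^2$.

\begin{lemma}\label{approx}
Let $0<m<M$ and $T^*\ge1$. Let $w=(u,v)$ solve \eqref{eps} with an initial value
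$w_0\in E_\varepsilon$ whose components lie in $[m,M]$. Let $X=(u_1,u_2,v_1,v_2)$ solve
\eqref{patch} with $X(0)=\pi w_0$. Then, as $\varepsilon\to0$,
\[
\pi w(t)=X(t)+o(1),\qquad
\min_iu_i(t)-o(1)\le u(x,t)\le\max_iu_i(t)+o(1),
\]
and the corresponding inequalities hold for $v$. These estimates are uniform in $w_0$,
$x$ and $t\in[1,T^*]$.
\end{lemma}

\begin{proof}
Let $W=(U,V)$ be the step function equal to $(u_i,v_i)$ on $\Omega_\varepsilon^i$. Define
\[
S(t)=e^{(2dt/\nu_\varepsilon)\Delta},\qquad
S_0(t)f=\langle f,1\rangle+e^{-2dt}\langle f,\sigma\rangle\sigma.
\]
If $F_1,F_2$ denote the reaction terms, then
\begin{align*}
u(t)&=S(t)u(0)+\int_0^tS(t-r)F_1(w(r))\,dr,\\
U(t)&=S_0(t)u(0)+\int_0^tS_0(t-r)F_1(W(r))\,dr.
\end{align*}
The same formulas hold for $v$ and $V$, with $F_2$, $S(\theta\,\cdot)$ and
$S_0(\theta\,\cdot)$. By the eigenfunction expansion, the operator norms of
$S(t)-S_0(t)$ and $S(\theta t)-S_0(\theta t)$ are at most
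\[
\kappa(t)=2\|\varphi_\varepsilon-\sigma\|
+\exp\big(-2cd\min\{1,\theta\}t/\nu_\varepsilon\big).
\]
By Lemma \ref{apriori}, $w$ and $W$ take values in a fixed square $[m',M']^2$, on which
$F_1,F_2$ are bounded and Lipschitz. Since $S(t)$ is a contraction,
\[
\|w(t)-W(t)\|\le C\kappa(t)+C\int_0^{T^*}\kappa+C\int_0^t\|w(r)-W(r)\|\,dr,
\]
with $C$ independent of $\varepsilon$ and $w_0$. Gronwall's inequality and Lemma
\ref{spec} show that $\|w(t)-W(t)\|\to0$ uniformly on $[1/2,T^*]$. This proves the first
assertion.

For the pointwise bounds, put $\delta=\nu_\varepsilon/(2d)$, which tends to zero. Since
$S(t)$ is also a contraction in the supremum norm,
\[
u(t)=e^\Delta u(t-\delta)+O(\delta)
=e^\Delta U(t)+e^\Delta\big(u(t-\delta)-U(t)\big)+O(\delta)
\]
in that norm. The first term on the right lies between $\min_iu_i(t)$ and
$\max_iu_i(t)$. The second tends to zero uniformly by Lemma \ref{spec}, because
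$\|u(t-\delta)-U(t)\|\to0$. For $v$ we replace $\delta$ by $\delta/\theta$.
\end{proof}

\subsection{Existence of Periodic Solutions}
\noindent

We can now disprove the conjecture.

\begin{theorem}\label{main}
Let $d_1,d_2>0$ and $R>1$. There is $s_1>0$, depending only on $d_2/d_1$ and $R$, with
the following property. For every $N\ge2$ and all $\lambda,\alpha,\beta>0$ with
$\alpha/\beta<s_1$, there exist $\mu>0$ and a bounded star-shaped domain
$\Omega\subset\mathbb R^N$, with analytic boundary and symmetric under
$x\mapsto\bar x$, such that the following statements hold.
\begin{enumerate}
\item[(i)] System \eqref{LG} has a positive, nonstationary classical solution such that,
for some $T>0$,
\[
(u,v)(x,t+T)=(u,v)(\bar x,t),\qquad x\in\Omega,\ t\in\mathbb R.
\]
In particular, this solution has period $2T$.
\item[(ii)] There is a nonempty set of positive continuous initial values, open in the
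supremum norm, such that each corresponding solution admits times $t_n\to\infty$ with
\[
\frac{\int_{\Omega^1}u(x,t_n)\,dx}{\int_{\Omega^2}u(x,t_n)\,dx}\ge R
\quad\text{for even }n,\qquad
\frac{\int_{\Omega^1}u(x,t_n)\,dx}{\int_{\Omega^2}u(x,t_n)\,dx}\le\frac1R
\quad\text{for odd }n.
\]
\end{enumerate}
None of these solutions converges to $(u^*,v^*)$.
\end{theorem}

\begin{proof}
Fix $g$ as in Theorem \ref{rect} with $2g^2\le1/R$. Let $d,a$ be given by \eqref{da} and
$b_0$ by Theorem \ref{rect2}, and set $s_1=a/(gb_0)$. If $\alpha/\beta<s_1$, define
\[
b=\frac{a\beta}{g\alpha}>b_0,\qquad \omega=\frac{\lambda}{b+d},\qquad
\mu=\frac{\omega g}{b},\qquad \ell^2=\frac{d_1\nu_\varepsilon}{2d\omega},\qquad
\Omega=\ell\,\Omega_\varepsilon,
\]
where $\varepsilon$ will be chosen below. The substitution
\[
(u,v)(x,t)=\frac{\omega a}{\alpha}\,(\tilde u,\tilde v)(x/\ell,\omega t)
\]
transforms \eqref{LG} into \eqref{eps} with the parameters \eqref{par}. It therefore
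suffices to prove (i) and (ii) for that system, and we drop the tildes.

Let $B$ be the set from Theorem \ref{rect2}, let $T(\cdot)$ be the associated function,
and put $T^*=\max_BT$. Choose $0<m<M$ such that $B\subset(m,M)^4$, and define
\[
\Gamma=\big\{w=(u,v)\in E_\varepsilon:\ m\le u,v\le M,\ \pi w\in B\big\}.
\]
This set is closed, bounded and convex. Its interior is nonempty. To see this, take the
step function associated with an interior point of $B$, and interpolate it linearly
across a thin layer around $x_1=0$.

For $w_0\in\Gamma$, let $w$ be the solution of \eqref{eps} with initial value $w_0$, and
put
\[
(Qw_0)(x)=w\big(\bar x,T(\pi w_0)\big).
\]
The points $\overline{\Phi_{T(X)}(X)}$ with $X\in B$ form a compact subset of
$\operatorname{int}B$. By Lemma \ref{approx}, we can fix $\varepsilon$ so small that, for
all $w_0\in\Gamma$, we have $\pi Qw_0\in\operatorname{int}B$ and the components of $Qw_0$
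lie in $(m,M)$. Thus
\[
Q:\Gamma\to\Gamma.
\]
The map $Q$ is continuous, because $T$ and the semiflow are continuous. Its range is
relatively compact, by Lemma \ref{apriori} and the parabolic H\"older estimates for
$1\le t\le T^*$.

Schauder's theorem gives a fixed point $w_0\in\Gamma$ of $Q$. By uniqueness for the
initial value problem and the symmetry of the domain, its solution satisfies
$w(x,t+T)=w(\bar x,t)$ with $T=T(\pi w_0)$, and so extends periodically to all
$t\in\mathbb R$. Every element of $\Gamma$ satisfies
\begin{equation}\label{ratio}
\int_{\Omega_\varepsilon^1}u\ge R\int_{\Omega_\varepsilon^2}u.
\end{equation}
Hence $w_0$ differs from its reflection $w(\cdot,T)$, and the solution is not stationary.
This proves (i).

For any $w_0\in\Gamma$, put $t_n=\sum_{l=0}^{n-1}T(\pi Q^lw_0)\ge n$. Then $w(\cdot,t_n)$
equals $Q^nw_0$ for even $n$, and equals the reflection of $Q^nw_0$ for odd $n$. By
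\eqref{ratio}, statement (ii) holds on the interior of $\Gamma$.
\end{proof}

\begin{remark}{\rm
By the argument for Theorem \ref{rect2}, the set $B$ remains strictly contracting under
small changes of the kinetics. So the counterexample holds for an open set of
parameters. It also holds for the Holling--Tanner model, in which $\beta uv$ is replaced
by $\beta uv/(1+ku)$, if $k>0$ is sufficiently small. Lemmas \ref{apriori} and
\ref{approx} apply to that model without change.}
\end{remark}

\subsection{Nonexistence of Nonconstant Steady States}
\noindent

The failure of the conjecture cannot be detected from the stationary problem. We include
a short proof for completeness. For the elliptic system with $\alpha=0$, uniqueness was
studied by Wei and Zhou \cite{wz}.

\begin{theorem}\label{steady}
For all positive parameters and every bounded smooth domain, $(u^*,v^*)$ is linearly
stable and is the only positive steady state of \eqref{LG}.
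\end{theorem}

\begin{proof}
On a Neumann mode with eigenvalue $\nu\ge0$, the linearization is
\[
\begin{pmatrix}-\alpha u^*-d_1\nu&-\beta u^*\\ \mu&-\mu-d_2\nu\end{pmatrix},
\]
which has negative trace and positive determinant.

Let $(u,v)$ be a positive steady state, and put $f=\lambda-\alpha u-\beta v$. Multiply
the first equation by $f$ and the second by $u-v$. Integration gives
\begin{gather*}
\int_\Omega uf^2+d_1\alpha\int_\Omega|\nabla u|^2
+d_1\beta\int_\Omega\nabla u\cdot\nabla v=0,\\
\int_\Omega\nabla u\cdot\nabla v=\int_\Omega|\nabla v|^2
+\frac\mu{d_2}\int_\Omega\frac vu(u-v)^2.
\end{gather*}
Substituting the second identity into the first yields a vanishing sum of nonnegative
terms. Hence $f=0$ and $u=v$, that is, $(u,v)=(u^*,v^*)$.
\end{proof}

\section{Discussion}
\noindent

The Leslie--Gower system passes the usual tests for global stability. Its kinetics has a
global Lyapunov function, no choice of diffusion rates destabilizes the equilibrium, and
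there are no stationary patterns. Nevertheless, by Theorem \ref{main}, a homogeneous
habitat with a narrow passage can sustain prey outbreaks that alternate between its two
sides. This happens for an open set of initial values, even when both species diffuse at
the same rate. In particular, the number $s_0$ in the theorem of Du and Hsu cannot be
replaced by zero.

Contracting rectangles are normally used to prove convergence. Applied to a return map,
they give the opposite conclusion from the same kind of information, namely strict
inequalities on the faces. No hyperbolicity of a periodic orbit and no invariant
manifold are needed to pass from the two-patch system to the partial differential
equation. On the other hand, the method does not show that the periodic solution is
unique or orbitally stable.

Two further questions are left open. First, our threshold $s_1$ comes from a compactness
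argument, and we do not know the optimal lower bound on $\alpha/\beta$ that guarantees
global stability on all domains. Second, the construction requires the ratio
$\nu'_\varepsilon/\nu_\varepsilon$ of Neumann eigenvalues to be large. It does not decide
whether the equilibrium is always globally attracting on an interval or on a convex
domain.

\end{document}
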